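\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,geometry}
\usepackage[utf8]{inputenc}

\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{uwaga}[tw]{Remark}

\title[The full range of fractional differentiability]{The full range of fractional differentiability for the inhomogeneous $p$-Laplace system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u \in W^{1,p}(\Omega,\R^N)$ solve $\dv(|\nabla u|^{p-2}\nabla u) = f$. We prove that if $p>3$ and $f$ has bounded variation, then $\nabla u$ belongs locally to the Nikol'ski{\u\i} space $\cN^{\frac{2}{p-1},p-1}$. This answers a question of M.~Mi\'skiewicz. Below this endpoint we prove maximal regularity: for $p \ge 2$ and $0<\sigma<2$, the flux $|\nabla u|^{p-2}\nabla u$ is in $W^{\sigma,2/\sigma}_\loc$ if and only if $f \in W^{\sigma-1,2/\sigma}_\loc$. As a consequence, for $p \ge 3$ we find all $\theta \in (0,1]$ for which $f \in W^{1,p'}$ implies $\nabla u \in \cN_\loc^{\theta,2/\theta}$.
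\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subseteq \R^n$ be open, $n \ge 2$ and $p \ge 2$. We study weak solutions $u \in W^{1,p}(\Omega,\R^N)$ of the system
\begin{equation}
\label{eq:system}
\dv A = f, \qquad \text{where } A := |\nabla u|^{p-2}\nabla u .
\end{equation}
The following local results on the differentiability of $\nabla u$ and of the flux $A$ are the closest to ours:
\begin{itemize}
\item $\nabla u \in \cN^{2/p,p}$ if $N=1$, $p>2$ and $f \in W^{\mu,p'}$ with $\mu > \frac{p-2}{p}$ (Brasco and Santambrogio \cite{BS}; see \cite{AGP} for $f \in B^{(p-2)/p}_{p',1}$),
\item $\nabla u \in \cN^{\theta,2/\theta}$ for $\frac 2p \le \theta < \frac{2}{p-1}$ if $p \ge 3$ and $f \in W^{1,p'}$ (Mi\'skiewicz \cite{Mis}, building on Cellina \cite{Cel} and Mingione \cite{Min}),
\item $A \in W^{1,2}$ if $f \in L^2$ (Cianchi and Maz'ya \cite{CM}; for $N=1$ and other Lebesgue exponents see De Filippis, Kuusi and Mingione \cite{DKM}),
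\item $A$ inherits Besov regularity of order less than one from $G$ if $f = \dv G$, $n=2$ and $N=1$ (Balci, Diening and Weimar \cite{BDW}).
\end{itemize}
In \cite[Sec.~6]{Mis} it is asked whether the second result holds at the endpoint $\theta = \frac{2}{p-1}$ when $p>3$. We show that it does, and we also find the other end of the admissible range.

\begin{tw}
\label{th:range}
Let $p \ge 3$ and let $\theta$ satisfy
\begin{equation}
\label{eq:range}
0<\theta<1, \qquad \theta \le \frac{2}{p-1}, \qquad (n-2)\,\theta \ge \frac{2n}{p} - \frac{4}{p-1}.
\end{equation}
If $u \in W^{1,p}(\Omega,\R^N)$ solves \eqref{eq:system} with $f \in W^{1,p'}(\Omega,\R^N)$, then
\[
\| \nabla u \|_{\cN^{\theta,2/\theta}(\Omega')} \le C \Big( \| \nabla u \|_{L^p(\Omega)} + \| f \|_{W^{1,p'}(\Omega)}^{\frac{1}{p-1}} \Big) \qquad \text{for } \Omega' \Subset \Omega .
\]
For $\theta < \frac{2}{p-1}$ the same bound holds in the smaller space $W^{\theta,2/\theta}$. For each $\theta \in (0,1]$ violating \eqref{eq:range} there is a solution in a ball with $f \in W^{1,p'}$ and $\nabla u \notin \cN_\loc^{\theta,2/\theta}$.
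\end{tw}

The last condition in \eqref{eq:range} is void for $n=2$, and reads $\theta \ge \frac 2p - \frac{4}{(n-2)p(p-1)}$ for $n \ge 3$. Constants $c,C>0$ depend only on $n$, $N$, the exponents and the domains.

Theorem \ref{th:range} follows from two results in which less is required of $f$. The first one concerns the endpoint.

\begin{tw}
\label{th:endpoint}
Let $p>3$ and let $u \in W^{1,p}(\Omega,\R^N)$ solve \eqref{eq:system} with $f \in BV(\Omega,\R^N)$. Then
\[
\| \nabla u \|_{\cN^{\frac{2}{p-1},p-1}(\Omega')} \le C \Big( \| \nabla u \|_{L^{p-1}(\Omega)} + \| f \|_{BV(\Omega)}^{\frac{1}{p-1}} \Big) \qquad \text{for } \Omega' \Subset \Omega .
\]
If $p=3$, then for small $|h|$
\[
\int_{\Omega'} |\nabla u(x+h) - \nabla u(x)|^2 \, dx \le C \Big( \| \nabla u \|^2_{L^{2}(\Omega)} + \| f \|_{BV(\Omega)} \Big) |h|^2 \log \frac{1}{|h|} .
\]
\end{tw}

\begin{uwaga}
The examples in Section \ref{sec:sharp} show that the logarithm cannot be removed, that $\cN^{\frac{2}{p-1},p-1}$ cannot be replaced by $W^{\frac{2}{p-1},p-1}$, and that for $p>3$ the space $BV$ cannot be replaced by any Besov space $B^1_{1,\kappa}$ with $\kappa>1$.
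\end{uwaga}

The second result covers all exponents below the endpoint.

\begin{tw}
\label{th:flux}
Let $p \ge 2$, $0<\sigma<2$, and let $u \in W^{1,p}(\Omega,\R^N)$ solve \eqref{eq:system}. Then
\[
A \in W_\loc^{\sigma,2/\sigma}(\Omega) \iff f \in W_\loc^{\sigma-1,2/\sigma}(\Omega),
\]
and for each ball $\B$ with $5\B \Subset \Omega$
\[
\| A \|_{W^{\sigma,2/\sigma}(\B)} \le C \Big( \| \nabla u \|_{L^p(5\B)}^{p-1} + \| f \|_{W^{\sigma-1,2/\sigma}(5\B)} \Big).
\]
If $\theta := \frac{\sigma}{p-1} < 1$, then $\| \nabla u \|^{p-1}_{W^{\theta,2/\theta}(\B)}$ obeys the same bound.
\end{tw}

For $\sigma=1$ the equivalence is the theorem of \cite{CM}, and for $\sigma<1$, $n=2$, $N=1$ it is contained in \cite{BDW}. For $\sigma>1$ it gives the flux more than one derivative, for every $p \ge 2$; second order estimates of the flux for $p$ close to $2$ can be found in \cite{BSV}.

The estimates in \cite{Mis} are derived from the $W^{1,2}$ regularity of $|\nabla u|^{s-1}\nabla u$ with $s = 1/\theta$. For $\sigma \ge 1$ we pass through the same step, in the following form.

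\begin{tw}
\label{th:V}
Let $p \ge 2$, $\frac{p-1}{2} < s \le p-1$ and $\sigma = \frac{p-1}{s}$. If $u \in W^{1,p}(\Omega,\R^N)$ solves \eqref{eq:system} with $f \in W_\loc^{\sigma-1,2/\sigma}(\Omega)$ and $5\B \Subset \Omega$, then
\[
\big\| |\nabla u|^{s-1}\nabla u \big\|^\sigma_{W^{1,2}(2\B)} \le C \Big( \| A \|_{L^1(5\B)} + \| f \|_{W^{\sigma-1,2/\sigma}(5\B)} \Big).
\]
\end{tw}

The choice $s = p/2$ gives the borderline case $\mu = \frac{p-2}{p}$ of \cite{BS}. The proof combines the test function of \cite{Cel,Mis}, the fractional integration by parts of \cite{BS} and a composition theorem of Mironescu \cite{Mir}. Sharp conditions on $f$ for the $W^{1,2}$ regularity of such fields are also studied in the recent preprint \cite{Thr}, and we claim no priority for this intermediate step.

\medskip

The endpoint needs a different idea. For scalar $p$-harmonic functions one can still take $s = \frac{p-1}{2}$, and even smaller $s$ \cite{DPZZ,Sar,Kim}, but this fails already for $f \equiv 1$. We prove instead that
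\begin{equation}
\label{eq:idea}
\int_{\Omega' \cap \{ |A| \le t |\nabla A| \}} |\nabla A| \le C(u,f) \, t \qquad \text{for all } t>0 .
\end{equation}
To this end the differentiated system is tested with $A/\max(|A|,F)$. Above the level $F$ this controls the derivatives of the direction $\nabla u/|\nabla u|$, through the quantity $|D^2u|^2 - |\nabla |\nabla u||^2$ familiar from the work of Sternberg and Zumbrun \cite{SZ}. The rest of $\nabla A$ is bounded pointwise by $|f|$. The main point is to let the truncation level vary in space: $F$ is a multiple of $t$ times an average of $|f|$ at scale $t$.

\section{Fractional Sobolev spaces}

We write $\delta_h g(x) = g(x+h)-g(x)$ and $\B_R = \B(0,R)$; the mean of $g$ over $\B$ is $g_{\B}$. All norms of vectors and tensors are Euclidean. Let $0<\theta \le 1$. A function $g \in L^q(\Omega)$ belongs to $\cN^{\theta,q}(\Omega)$ if the $L^q$ norm of $\delta_h g$ over $\{x : \B(x,|h|) \subseteq \Omega\}$ is at most $K|h|^\theta$ for all $h$. Its norm is $\|g\|_{L^q}$ plus the least such $K$, and only small $h$ matter. For $0<\theta<1$ the space $W^{\theta,q}$ is defined by the seminorm
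\[
[g]_{W^{\theta,q}(\Omega)}^q = \int_\Omega \int_\Omega \frac{|g(x)-g(y)|^q}{|x-y|^{n+\theta q}} \, dx \, dy ,
\]
and it embeds locally in $\cN^{\theta,q}$. The space $W^{1+\theta,q}$ consists of those $g \in W^{1,q}$ for which $\nabla g \in W^{\theta,q}$. On a ball, $W^{\theta-1,q}$ consists of the distributions $\dv G$ with $G \in W^{\theta,q}$, normed by $\inf \|G\|_{W^{\theta,q}}$. Finally, $W^{0,q} = L^q$. We shall use the duality inequality (see \cite[2.3.8, 2.11.2]{Tri})
\begin{equation}
\label{eq:duality}
\Big| \int_{\R^n} g \, \partial_j f \Big| \le C \|f\|_{W^{\mu,r}(\R^n)} \|g\|_{W^{1-\mu,r'}(\R^n)}, \qquad 0 \le \mu<1, \quad 1<r<\infty .
\end{equation}

For $a>0$ put $\beta_a(z) = |z|^{a-1}z$, so that $\beta_a \circ \beta_b = \beta_{ab}$. It is elementary that
\begin{gather}
\label{eq:beta}
|\beta_a(z)-\beta_a(z')| \approx (|z|+|z'|)^{a-1} |z-z'|, \\
\label{eq:monotone}
\langle \beta_{p-1}(z)-\beta_{p-1}(z'), z-z' \rangle \approx |\beta_{p/2}(z)-\beta_{p/2}(z')|^2 \ge c|z-z'|^p .
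\end{gather}
In particular $\beta_a$ is $a$-H\"older continuous for $a \le 1$. Part (b) of the next lemma is a vectorial form of the theorem in \cite{Mir}. We include a proof, because (a) is needed on its own.

\begin{lem}
\label{lem:comp}
Let $Z \in W^{1,2}(\R^n,\R^k)$.
\begin{enumerate}[(a)]
\item There is $g \ge 0$ with $\|g\|_{L^2} \le C \|\nabla Z\|_{L^2}$ such that for $0<b \le 2$, $q>b$ and a.e. $x$
\[
\int_{\R^n} \frac{\min ( |Z(x)|, |Z(y)-Z(x)| )^q}{|x-y|^{n+b}} \, dy \le C |Z(x)|^{q-b} g(x)^b .
\]
\item $\|\beta_\theta(Z)\|_{W^{\theta,2/\theta}(\R^n)} \le C \|Z\|_{W^{1,2}(\R^n)}^\theta$ for $0<\theta \le 1$.
\end{enumerate}
\end{lem}

\begin{proof}
For a unit vector $\omega$ let $g_\omega(x) = \sup_{t>0} \frac 1t \int_0^t |\nabla Z(x+\tau\omega)| \, d\tau$, and let $g^2 = \int_{S^{n-1}} g_\omega^2 \, d\omega$. The one-dimensional maximal theorem gives the bound on $\|g\|_{L^2}$. For a.e. $(x,t,\omega)$ we have $|Z(x+t\omega)-Z(x)| \le t g_\omega(x)$. Since
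\[
\int_0^\infty \min(|Z(x)|, t g_\omega(x))^q \, t^{-1-b} \, dt = C |Z(x)|^{q-b} g_\omega(x)^b ,
\]
polar coordinates and H\"older's inequality on the sphere yield (a).

In (b) we may assume $\theta<1$, and the $L^{2/\theta}$ bound is clear. By symmetry it suffices to integrate over the pairs with $|Z(y)| \le |Z(x)| \neq 0$. For these \eqref{eq:beta} gives
\[
|\beta_\theta(Z(x))-\beta_\theta(Z(y))| \le C |Z(x)|^{\theta-1} \min ( |Z(x)|, |Z(y)-Z(x)| ).
\]
Now apply (a) with $b=2$, $q = 2/\theta$, and integrate in $x$.
\end{proof}

\section{Regularity of nonlinear expressions}
\label{sec:nonlinear}

By covering and rescaling, it is enough to prove all the estimates for $\B = \Omega' = \B_1$ and $\B_5 \Subset \Omega$. Call a solution of \eqref{eq:system} in $\B_3$ \emph{regular} if $f \in C_c^\infty(\R^n,\R^N)$ and $A \in C(\overline{\B_3}) \cap W^{1,2}(\B_3)$.

\begin{lem}
\label{lem:approx}
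For every solution $u$ there are regular solutions $u_\varepsilon$, with fluxes $A_\varepsilon$ and sources $f_\varepsilon$, such that $\nabla u_\varepsilon \to \nabla u$ in $L^p(\B_3)$ and $A_\varepsilon \to A$ in $L^{p'}(\B_3)$. Moreover,
\[
\|f_\varepsilon\|_{W^{1,1}(\R^n)} \le C \|f\|_{BV(\B_5)}, \qquad \|f_\varepsilon\|_{W^{\mu,r}(\R^n)} \le C \|f\|_{W^{\mu,r}(\B_5)}
\]
for $0 \le \mu<1<r<\infty$, whenever the right-hand sides are finite.
\end{lem}

\begin{proof}
Let $\varrho_\varepsilon$ be a standard mollifier. Let $u_\varepsilon \in u + W_0^{1,p}(\B_4,\R^N)$ solve the system with source $f * \varrho_\varepsilon = \dv(A * \varrho_\varepsilon)$. Testing with $u_\varepsilon-u$ and using \eqref{eq:monotone}, we get
\[
\|\nabla u_\varepsilon - \nabla u\|_{L^p(\B_4)}^{p-1} \le C \|A * \varrho_\varepsilon - A\|_{L^{p'}(\B_4)} \to 0 ,
\]
and hence also $A_\varepsilon \to A$ in $L^{p'}$. A solution with a smooth source has a continuous gradient \cite{Tol,KM} and its flux lies in $W^{1,2}_\loc$ \cite{CM}. It remains to define $f_\varepsilon$ as $f * \varrho_\varepsilon$ times a fixed function in $C_c^\infty(\B_4)$ equal to $1$ on $\B_3$.
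\end{proof}

For a regular solution we write
\[
A = w \nu, \qquad w = |A|, \qquad \nu = \nabla u/|\nabla u| \in \R^{N \times n} .
\]
On the open set $\{w>0\}$ we have $\nabla u = \beta_{1/(p-1)}(A) \in W^{1,2}_\loc$, so the chain rule applies there. On $\{w=0\}$ we have $\nabla A = 0$ and $f=0$ a.e. On this set we let $\nu$ be a fixed unit matrix and read $\nabla \nu$ as zero. For a matrix field $\gamma$ put
\[
Q(\gamma) = \sum_{\alpha,i,j} \partial_j A_i^\alpha \, \partial_i \gamma_j^\alpha .
\]

\begin{lem}
\label{lem:pointwise}
For a regular solution, the following hold a.e. on $\{w>0\}$:
\begin{enumerate}[(a)]
\item $Q(\nu) \ge w |\nabla \nu|^2$,
\item $Q(w^b \nu) \ge c(b,p) \, w^{b-1} |\nabla A|^2$ for each $b>0$,
\item $|\nabla A| \le C_0 ( |f| + w|\nabla \nu| )$, where $C_0 = C_0(n,p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l = |\nabla u|$, $b \ge 0$ and $k = b(p-1)-1 \ge -1$, so that $w^b\nu = l^k \nabla u$. Then
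\[
\partial_j A_i^\alpha = l^{p-2} \big( u^\alpha_{x_ix_j} + (p-2) \nu_i^\alpha \partial_j l \big), \qquad
\partial_i (w^b \nu_j^\alpha) = l^k \big( u^\alpha_{x_ix_j} + k \nu_j^\alpha \partial_i l \big).
\]
We have $\partial_j l = \sum_{\alpha,i} \nu_i^\alpha u^\alpha_{x_ix_j}$ and $\sum_\alpha \langle \nu^\alpha, \nabla l \rangle^2 \le |\nabla l|^2$. Therefore
\begin{align*}
Q(w^b\nu) &= l^{p-2+k} \Big( |D^2u|^2 + (p-2+k)|\nabla l|^2 + (p-2)k \sum_\alpha \langle \nu^\alpha, \nabla l \rangle^2 \Big) \\
&\ge l^{p-2+k} \big( |D^2u|^2 + k |\nabla l|^2 \big).
\end{align*}
Since $|D^2u|^2 = |\nabla l|^2 + l^2|\nabla \nu|^2$, the case $k=-1$ is (a). For $k>-1$ the last bracket is at least $\min(1,1+k)|D^2u|^2$, and (b) follows from $|\nabla A| \le (p-1) l^{p-2}|D^2u|$.

For (c), write the system and the symmetry of $D^2u$ as
\[
\langle \nu^\alpha, \nabla w \rangle = f^\alpha - w \dv \nu^\alpha, \qquad
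\nu_i^\alpha \partial_j w - \nu_j^\alpha \partial_i w = (p-1) w (\partial_i \nu_j^\alpha - \partial_j \nu_i^\alpha).
\]
Multiply the second identity by $\nu_i^\alpha$ and sum over $\alpha, i$. As $|\nu|=1$, this gives
\[
\partial_j w = \sum_\alpha \nu_j^\alpha (f^\alpha - w \dv \nu^\alpha) + (p-1) w \sum_{\alpha,i} \nu_i^\alpha \partial_i \nu_j^\alpha .
\]
It remains to note that $|\nabla A| \le |\nabla w| + w|\nabla \nu|$.
\end{proof}

Inequality (c), and inequality (b) with $b=1$, hold trivially a.e. on $\{w=0\}$ as well.

\begin{lem}
\label{lem:bounds}
Let $u$ be a regular solution.
\begin{enumerate}[(a)]
\item With $M = \|A\|_{L^1(\B_3)} + \|f\|_{W^{1,1}(\R^n)}$,
\[
\int_{\B_2 \cap \{ w \le t|\nabla A| \}} |\nabla A| \le CM \min(t,1) \qquad \text{for all } t>0 .
\]
\item Let $1 \le \sigma<2$ and $M_\sigma = \|A\|_{L^1(\B_3)} + \|f\|_{W^{\sigma-1,2/\sigma}(\R^n)}$. Then the field $V = \beta_{1/\sigma}(A)$ satisfies $\|V\|_{W^{1,2}(\B_2)}^\sigma \le C M_\sigma$.
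\end{enumerate}
\end{lem}

The proof occupies Section \ref{sec:apriori}. We first record the consequence of part (b).

\begin{proof}[Proof of Theorem \ref{th:V}]
By Lemmas \ref{lem:approx} and \ref{lem:bounds}b, the fields $\beta_{1/\sigma}(A_\varepsilon)$ are bounded in $W^{1,2}(\B_2)$. A subsequence converges a.e. to $\beta_{1/\sigma}(A) = |\nabla u|^{s-1}\nabla u$. The estimate follows from the weak lower semicontinuity of the norm.
\end{proof}

\section{A priori estimates}
\label{sec:apriori}

In this section $u$ is a regular solution. We fix $\eta \in C_c^\infty(\B_3)$ with $0 \le \eta \le 1$ and $\eta \equiv 1$ on $\B_2$. Integration by parts gives $\int Q(\varphi) = -\int \langle \nabla f, \varphi \rangle$ for smooth compactly supported $\varphi$, and by density for $\varphi \in W_0^{1,2}(\B_3)$. Taking $\varphi = \zeta^2\gamma$ with $0 \le \zeta \in C_c^\infty(\B_3)$ and $\gamma \in W^{1,2}(\B_3)$, we obtain
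\begin{equation}
\label{eq:test}
\int \zeta^2 Q(\gamma) \le 2 \int \zeta |\nabla \zeta| |\nabla A| |\gamma| - \int \zeta^2 \langle \nabla f, \gamma \rangle .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:bounds}a]
\emph{Step 1.} We claim that for every Lipschitz function $F>0$ on $\overline{\B_3}$
\begin{equation}
\label{eq:F}
\int_{\{w \le F\}} \eta^2 \frac{|\nabla A|^2}{F} + \int_{\{w>F\}} \eta^2 w |\nabla \nu|^2 \le CM + C \int_{\B_3} \frac{|\nabla F|^2}{F} .
\end{equation}
Use \eqref{eq:test} with $\zeta = \eta$ and $\gamma = A/\max(w,F)$. Since $|\gamma| \le 1$, the term containing $\nabla f$ is at most $M$.

On $\{w \le F\}$ we have $\gamma = A/F$, and so $\nabla \gamma = \nabla(A/F)$ a.e. Lemma \ref{lem:pointwise}b with $b=1$ and Young's inequality give
\begin{gather*}
Q(\gamma) \ge c \frac{|\nabla A|^2}{F} - \frac{|\nabla A| |\nabla F|}{F} \ge \frac c2 \frac{|\nabla A|^2}{F} - C \frac{|\nabla F|^2}{F}, \\
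2\eta |\nabla \eta| |\nabla A| |\gamma| \le \frac c4 \eta^2 \frac{|\nabla A|^2}{F} + C w |\nabla \eta|^2 ,
\end{gather*}
where we used $w^2/F \le w$. On $\{w>F\}$ we have $\gamma = \nu$. There $Q(\gamma) \ge w|\nabla \nu|^2$ by Lemma \ref{lem:pointwise}a, while by Lemma \ref{lem:pointwise}c
\[
2\eta |\nabla \eta| |\nabla A| \le \tfrac 12 \eta^2 w |\nabla \nu|^2 + C w|\nabla \eta|^2 + C |f| |\nabla \eta| .
\]
After absorbing the two quadratic terms, which are finite, we get \eqref{eq:F}.

\emph{Step 2.} Let $F$ be a constant and send it to zero. This yields the first of the bounds
\begin{equation}
\label{eq:direction}
\int_{\B_2} w|\nabla \nu|^2 \le CM, \qquad \int_{\B_2} |\nabla A| \le CM .
\end{equation}
The second follows from Lemma \ref{lem:pointwise}c and $w|\nabla \nu| \le w + w|\nabla \nu|^2$. It remains to prove the bound $CMt$.

\emph{Step 3.} Fix $t>0$. Let $K_t(x) = c_n t^{-n} e^{-|x|/t}$ have integral one, and put
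\[
\bar f = K_t * |f|, \qquad F = 4C_0 t \bar f .
\]
Since $|\nabla K_t| = K_t/t$, we have $|\nabla F| \le F/t$. If $f \not\equiv 0$, then $F>0$ and
\begin{equation}
\label{eq:Fisher}
\int_{\R^n} \frac{|\nabla F|^2}{F} \le \frac 1t \int_{\R^n} |\nabla F| \le 4C_0 \int_{\R^n} |\nabla f| \le CM .
\end{equation}
In any case
\begin{equation}
\label{eq:fbar}
\int_{\R^n} \big| |f| - \bar f \big| \le \int_{\R^n} |y| K_t(y) \, dy \int_{\R^n} |\nabla f| \le CMt .
\end{equation}
We divide the set $\B_2 \cap \{w \le t|\nabla A|\}$ into three parts and use Lemma \ref{lem:pointwise}c on each.

The first part is where $|f| \le w|\nabla \nu|$. There
\[
|\nabla A|^2 \le 4C_0^2 w^2 |\nabla \nu|^2 \le 4C_0^2 \, t |\nabla A| \, w|\nabla \nu|^2 .
\]
Hence $|\nabla A| \le Ct w|\nabla \nu|^2$, and \eqref{eq:direction} applies.

Outside the first part $f \neq 0$ and $|\nabla A| \le 2C_0|f|$. The second part is where, in addition, $|f| \le 2 \big| |f| - \bar f \big|$. Its contribution is at most $CMt$ by \eqref{eq:fbar}.

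On the remaining part $\frac 12 |f| < \bar f < \frac 32 |f|$. Since $|f| \le \sqrt n |\nabla A|$, we find
\[
w \le 2C_0 t|f| \le F \le 6C_0 t |f| \le Ct|\nabla A| .
\]
Thus this part lies in $\{w \le F\}$, and $|\nabla A| \le Ct |\nabla A|^2/F$ on it. By \eqref{eq:F} and \eqref{eq:Fisher} it also contributes at most $CMt$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounds}b]
Multiplying $u$ by a constant, we may assume $M_\sigma = 1$. Let $r = 2/\sigma \in (1,2]$, $\zeta = \eta^{n+1}$ and $w_\delta = \max(w,\delta)$ for $\delta>0$. Put
\[
\gamma_\delta = w_\delta^{r-2} A, \qquad V_\delta = w_\delta^{r/2-1} A .
\]
We apply Lemma \ref{lem:pointwise}b with $b = r-1$ on $\{w>\delta\}$ and with $b=1$ elsewhere, and get $Q(\gamma_\delta) \ge c w_\delta^{r-2}|\nabla A|^2$. Also $|\nabla V_\delta|^2 \le C w_\delta^{r-2}|\nabla A|^2$ and $|V_\delta| \le |V|$. So \eqref{eq:test} and Young's inequality imply
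\[
\int \zeta^2 |\nabla V_\delta|^2 \le C \int |\nabla \zeta|^2 |V|^2 + C \Big| \int \langle \nabla f, \zeta^2 \gamma_\delta \rangle \Big| .
\]
Let $Z = \zeta V$. As $\delta \to 0$, we have $\zeta V_\delta \to Z$ and $\zeta^2 \gamma_\delta \to \zeta^\sigma \beta_{2-\sigma}(Z)$ uniformly. Therefore $X := \|Z\|_{W^{1,2}(\R^n)}$ is finite and
\[
X^2 \le C \int \eta^{2n} |V|^2 + C \Big| \int \langle \nabla f, \zeta^\sigma \beta_{2-\sigma}(Z) \rangle \Big| .
\]
Since $r' = \frac{2}{2-\sigma}$, the last term is at most $CX^{2-\sigma}$ by \eqref{eq:duality} and Lemma \ref{lem:comp}b. Since $\|V\|_{L^1(\B_3)} \le C$, the inequalities of H\"older and Sobolev give
\[
\int \eta^{2n} |V|^2 = \int |Z|^{\frac{2n}{n+1}} |V|^{\frac{2}{n+1}} \le \|Z\|_{L^{2n/(n-1)}}^{\frac{2n}{n+1}} \|V\|_{L^1(\B_3)}^{\frac{2}{n+1}} \le C X^{\frac{2n}{n+1}} .
\]
Both powers of $X$ are smaller than $2$, so $X \le C$.
\end{proof}

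\section{Fractional differentiability at the endpoint}

The next lemma converts \eqref{eq:idea} into a bound on differences. It makes no use of the system.

\begin{lem}[endpoint differentiability lemma]
\label{lem:endpoint}
Let $m \ge 2$ and let $A \in W^{1,1}(\B_2,\R^k)$ satisfy
\[
\int_{\{ |A| \le t|\nabla A| \}} |\nabla A| \le M \min(t,1) \qquad \text{for all } t>0 .
\]
Then for $0<|h| \le \frac 12$
\[
\int_{\B_1} |\delta_h \beta_{1/m}(A)|^m \le
\begin{cases}
CM|h|^2 & \text{if } m>2, \\
CM|h|^2 \log(1/|h|) & \text{if } m=2 .
\end{cases}
\]
\end{lem}

\begin{proof}
For $z,y \ge 0$ let $\phi(z,y) = z^m (z+y)^{1-m}$, with $\phi(0,0)=0$. This function is nonincreasing in $y$. It is convex in $z$, because $(z,a) \mapsto a (z/a)^m$ is jointly convex.

For a.e. $x \in \B_1$ the map $A$ is absolutely continuous on the segment $[x,x+h]$, and its oscillation there is at most
\[
I = \int_0^1 |h| \, |\nabla A(x+\tau h)| \, d\tau .
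\]
Let $S$ be the maximum of $|A|$ on the segment. Then $|\delta_h \beta_{1/m}(A)(x)|^m \le C\phi(I,S)$. Indeed, for $S \le 2I$ this follows from the H\"older continuity of $\beta_{1/m}$. For $S>2I$ it follows from \eqref{eq:beta}, because $|A(x)| \ge S/2$. By Jensen's inequality and monotonicity,
\[
\phi(I,S) \le \int_0^1 \phi \big( |h| |\nabla A|, |A| \big)(x+\tau h) \, d\tau .
\]
Integrate in $x$, and write $\rho = |A|/|\nabla A|$ where $\nabla A \neq 0$. Fubini's theorem gives
\begin{align*}
\int_{\B_1} |\delta_h \beta_{1/m}(A)|^m
&\le C|h|^m \int_{\{\nabla A \neq 0\}} |\nabla A| \, (|h|+\rho)^{1-m} \\
&= C (m-1) |h|^m \int_0^\infty (|h|+t)^{-m} \Big( \int_{\{\rho \le t\}} |\nabla A| \Big) dt \\
&\le CM |h|^m \int_0^\infty \frac{\min(t,1)}{(|h|+t)^m} \, dt .
\end{align*}
The last integral is at most $C|h|^{2-m}$ if $m>2$, and at most $C\log(1/|h|)$ if $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:endpoint}]
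Take $u_\varepsilon$ from Lemma \ref{lem:approx}. By Lemma \ref{lem:bounds}a, we may apply Lemma \ref{lem:endpoint} to $A_\varepsilon$ with
\[
m = p-1, \qquad M = C \big( \|\nabla u_\varepsilon\|_{L^{p-1}(\B_3)}^{p-1} + \|f\|_{BV(\B_5)} \big).
\]
Since $\beta_{1/m}(A_\varepsilon) = \nabla u_\varepsilon \to \nabla u$ in $L^p(\B_3)$, the resulting inequality passes to the limit for each fixed $h$.
\end{proof}

\section{Fractional differentiability of the flux}

We now prove Theorem \ref{th:flux}, writing $r = 2/\sigma$ throughout. The implication from $A$ to $f = \dv A$ is immediate, so only the estimates need proof.

\subsection*{Orders between one and two}
For a unit matrix $e \in \R^{N \times n}$ let $T_e a = a + (p'-2)\langle e,a \rangle e$. This is a positive definite map of $\R^{N \times n}$. For a matrix field $\Phi$ define
\[
L_e \nabla \Phi = \Big( \dv \Phi, \ \big( (T_e \partial_j \Phi)_i^\alpha - (T_e \partial_i \Phi)_j^\alpha \big)_{\alpha,i,j} \Big).
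\]
Here $L_e$ is a linear map acting on the values of $\nabla \Phi$, and it depends smoothly on $e$. A regular solution satisfies $\partial_j \nabla u = w^{p'-2} T_\nu \partial_j A$ on $\{w>0\}$. By the symmetry of $D^2u$,
\begin{equation}
\label{eq:first-order}
L_{\nu(x)} \nabla A(x) = (f(x),0) \qquad \text{for a.e. } x \in \B_3 .
\end{equation}

For fixed $e$, the operator $L_e\nabla$ has an injective symbol $P_e(\xi)$. Indeed, if $\xi \neq 0$ and $P_e(\xi)a = 0$, then $a\xi = 0$ and $T_e a = b \otimes \xi$ for some $b \in \R^N$. Hence $\langle T_e a, a \rangle = 0$ and $a=0$. The multipliers $\xi_j (P_e^T P_e)^{-1} P_e^T$ are thus $0$-homogeneous in $\xi$ and smooth in $(e,\xi)$ for $\xi \neq 0$. Mikhlin's theorem gives, uniformly in $e$,
\begin{equation}
\label{eq:CZ}
\|\nabla \Psi\|_{L^r(\R^n)} \le C \|L_e \nabla \Psi\|_{L^r(\R^n)} \qquad \text{for } \Psi \in W^{1,r}(\R^n,\R^{N \times n}) .
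\end{equation}
The coefficient $\nu$ in \eqref{eq:first-order} may jump where $A$ vanishes. The next lemma shows that it can nevertheless be frozen.

\begin{lem}
\label{lem:freeze}
Let $1<\sigma<2$ and $\mu = \sigma-1$. Let $Z \in W^{1,2}(\R^n,\R^{N \times n})$, and let $\nu$ be a measurable unit field with $Z = |Z|\nu$. Put $\Phi = \beta_\sigma(Z)$ and $H = L_\nu \nabla \Phi$. Then
\[
\|\Phi\|_{W^{\sigma,r}(\R^n)} \le C \big( [H]_{W^{\mu,r}(\R^n)} + \|Z\|_{W^{1,2}(\R^n)}^\sigma \big).
\]
\end{lem}

\begin{proof}
Let $D = \nabla \Phi$. Since $|D| \le C|Z|^\mu |\nabla Z|$ and $r + \mu r = 2$, H\"older's inequality gives $\|\Phi\|_{W^{1,r}} \le C\|Z\|_{W^{1,2}}^\sigma$. Next,
\[
|Z(x)| \, |\nu(x)-\nu(z)| \le 2 \min(|Z(x)|, |Z(z)-Z(x)|) .
\]
So Lemma \ref{lem:comp}a with $q=r$ and $b = \mu r$ shows that
\begin{equation}
\label{eq:commutator}
Y := \iint \frac{|\nu(x)-\nu(z)|^r |D(x)|^r}{|x-z|^{n+\mu r}} \, dz \, dx \le C \int |\nabla Z|^r g^{\mu r} \le C \|\nabla Z\|_{L^2}^2 .
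\end{equation}

Fix $\varepsilon>0$ and $K \ge 1$; the constants below depend on neither. Given $h \in \R^n$, put $\rho = \max(\varepsilon,|h|)$ and $R = K\rho$. For $z \in \R^n$ choose $\zeta \in C_c^\infty(\B(z,2R))$ with $0 \le \zeta \le 1$, $\zeta \equiv 1$ on $\B(z,R)$ and $|\nabla \zeta| \le 2/R$. We apply \eqref{eq:CZ} with $e = \nu(z)$ to $\Psi = \zeta \, (\delta_h \Phi - D(z)h)$. Note that
\begin{gather*}
L_{\nu(z)} \delta_h D = \delta_h H + \delta_h \big( (L_{\nu(z)} - L_\nu) D \big), \\
\delta_h \Phi(x) - D(z)h = \int_0^1 \big( D(x+\tau h) - D(z) \big) h \, d\tau .
\end{gather*}
The result is
\begin{multline*}
\int_{\B(z,R)} |\delta_h D|^r \le C \int_{\B(z,2R)} |\delta_h H|^r \\
+ C \int_{\B(z,3R)} \Big( |\nu(x)-\nu(z)|^r |D(x)|^r + K^{-r} |D(x)-D(z)|^r \Big) dx .
\end{multline*}
Multiply by $R^{-n}\rho^{-n-\mu r}$ and integrate in $z$ and $h$. The left-hand side becomes a constant multiple of
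\[
J_\varepsilon = \int_{\R^n} \|\delta_h D\|_{L^r}^r \max(\varepsilon,|h|)^{-n-\mu r} \, dh ,
\]
which is finite because $D \in L^r$. On the right we use, with $d = |x-z|$,
\[
\int_{\{h \,:\, 3R>d\}} R^{-n} \rho^{-n-\mu r} \, dh \le CK^{-n} \max \Big( \varepsilon, \frac{d}{3K} \Big)^{-n-\mu r} \le CK^{\mu r} \max(\varepsilon,d)^{-n-\mu r} .
\]
This leads to
\[
J_\varepsilon \le C [H]_{W^{\mu,r}}^r + CK^{\mu r} Y + CK^{(\mu-1)r} J_\varepsilon .
\]
Since $\mu<1$, the last term is absorbed for a large fixed $K$. Let $\varepsilon \to 0$ and use \eqref{eq:commutator}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flux} for $1 \le \sigma<2$]
Let $V = \beta_{1/\sigma}(A)$, and let $0 \le \chi \in C_c^\infty(\B_2)$ equal $1$ on $\B_1$. Since $\nabla u = \beta_\theta(V)$, the bound on $\nabla u$ follows from Theorem \ref{th:V} and Lemma \ref{lem:comp}b applied to $\chi V$. For $\sigma=1$ the bound on $A$ is Theorem \ref{th:V} itself.

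Let $\sigma>1$, and consider a regular solution with $M_\sigma = 1$. By Lemma \ref{lem:bounds}b, $\|V\|_{W^{1,2}(\B_2)} \le C$, and hence $\|A\|_{W^{1,r}(\B_2)} \le C$. Apply Lemma \ref{lem:freeze} to $Z = \chi^2 V$, with $\nu$ extended by a constant. Then $\Phi = \psi A$, where $\psi = \chi^{2\sigma} \in C_c^2(\B_2)$. By \eqref{eq:first-order} and the identity $T_\nu A = (p'-1)A$,
\[
H = \Big( \psi f + A \nabla \psi, \ (p'-1) \big( A_i^\alpha \partial_j \psi - A_j^\alpha \partial_i \psi \big)_{\alpha,i,j} \Big).
\]
Thus $[H]_{W^{\mu,r}} \le C$. By homogeneity, $\|A\|_{W^{\sigma,r}(\B_1)} \le CM_\sigma$ for all regular solutions. Lemma \ref{lem:approx} and weak compactness give the general case.
\end{proof}

\subsection*{Orders below one}
Now let $0<\sigma<1$, so that $r>2$, and let $f = \dv G$ with $G \in W^{\sigma,r}(\B_5)$. As in \cite{DKS,BDW}, we compare $u$ with $p$-harmonic maps. Their H\"older exponent is not known to exceed $\sigma$, but the required decay does hold after averaging over the centers of the balls.

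For a ball $\B$ and a field $W$ put
\[
m_\B(W) = \Big( \fint_\B |W|^2 \Big)^{1/2}, \qquad o_\B(W) = \Big( \fint_\B |W-W_\B|^2 \Big)^{1/2} .
\]
With $U = \beta_{p/2}(\nabla u)$ and $\B = \B(x,R)$, define the excess
\[
E(x,R) = m_\B(U)^{1-2/p} \, o_\B(U) .
\]
Since $A = \beta_{2-2/p}(U)$, inequality \eqref{eq:beta} and H\"older's inequality imply
\begin{equation}
\label{eq:osc}
\fint_\B |A - A_\B| \le 2 \fint_\B |A - \beta_{2-2/p}(U_\B)| \le C E(x,R) .
\end{equation}

We recall three classical estimates. There is $\lambda = \lambda(n,N,p)>0$ with the following property. If $v \in W^{1,p}(\B,\R^N)$ is $p$-harmonic in $\B = \B(x,R)$ and $W = \beta_{p/2}(\nabla v)$, then for $y \in \frac 14 \B$ and $0<\tau \le \frac 14$
\begin{equation}
\label{eq:classical}
\begin{gathered}
\sup_{\frac 12 \B} |W| \le C m_\B(W), \qquad o_{\B(y,\tau R)}(W) \le C\tau^\lambda o_\B(W), \\
R^2 \fint_{\frac 12 \B} |\nabla W|^2 \le C o_\B(W)^2 .
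\end{gathered}
\end{equation}
See \cite{Uhl,GM,DSV}. The last bound is the usual difference quotient estimate: test the equation for differences with $\zeta^2(\delta_h v - \xi h)$, where $\beta_{p/2}(\xi) = W_\B$, and use $|\nabla v|^{p-2}|\nabla v - \xi|^2 \le C|W-W_\B|^2$.

\begin{lem}
\label{lem:decay}
There is $\tau \in (0,\frac 14]$, depending only on $n,N,p,\sigma$, such that for every $\B = \B(x,R) \subseteq \B_5$
\[
\Big( \fint_{\frac 14 \B} E(y,\tau R)^r \, dy \Big)^{1/r} \le \tfrac 12 \tau^\sigma E(x,R) + C o_\B(G) .
\]
\end{lem}

\begin{proof}
The claim is trivial if $m_\B(U)=0$, so by homogeneity we may assume $m_\B(U) = 1$. Then $E := E(x,R) = o_\B(U)$ and $|U_\B|^2 + E^2 = 1$. Let $v \in u + W_0^{1,p}(\B,\R^N)$ be $p$-harmonic, $W = \beta_{p/2}(\nabla v)$ and $d = m_\B(U-W)$. By minimality $m_\B(W) \le 1$, so $d \le 2$. Testing both systems with $u-v$ and using \eqref{eq:monotone}, we obtain
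\[
d^2 \le C o_\B(G) \, m_\B(\nabla u - \nabla v) .
\]
The set $S = \B \cap \{|U|<\frac 14\}$ satisfies $|S| \le 16E^2|\B|$. This is trivial for $E>\frac 12$; otherwise $|U_\B| \ge \frac 12$ and Chebyshev's inequality applies. By \eqref{eq:beta}, $|\nabla u - \nabla v|$ is at most $C|U-W|$ outside $S$ and at most $C|U-W|^{2/p}$ on $S$. Hence
\[
m_\B(\nabla u - \nabla v) \le C \big( d + d^{2/p} E^{1-2/p} \big) \le C(d+E).
\]
By Young's inequality,
\begin{equation}
\label{eq:comparison}
d \le \delta E + C_\delta \, o_\B(G) \qquad \text{for every } \delta>0 .
\end{equation}

For $y \in \frac 14 \B$ let $\B' = \B(y,\tau R)$ and $\omega(y) = o_{\B'}(W)$. By \eqref{eq:classical} and Poincar\'e's inequality,
\[
\sup_{\frac 14 \B} \omega \le C\tau^\lambda o_\B(W), \qquad \fint_{\frac 14 \B} \omega^2 \le C\tau^2 o_\B(W)^2 .
\]
Since $2/r = \sigma$ and $o_\B(W) \le E+d$, it follows that
\[
\Big( \fint_{\frac 14 \B} \omega^r \Big)^{1/r} \le C \tau^{\sigma + \lambda(1-\sigma)} (E+d) .
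\]
Furthermore $m_{\B'}(U) \le C + \tau^{-n/2}d$ and $o_{\B'}(U) \le \omega(y) + \tau^{-n/2}d$. Using $\omega \le C$ and $d \le 2$, we get
\[
E(y,\tau R) \le \big( 1+m_{\B'}(U) \big) \, o_{\B'}(U) \le C\omega(y) + C_\tau d .
\]
So the left-hand side in the lemma is at most $C\tau^{\sigma+\lambda(1-\sigma)}E + C_\tau d$, where $C$ does not depend on $\tau$. Choose $\tau$ so that $C\tau^{\lambda(1-\sigma)} \le \frac 14$, and then choose $\delta$ in \eqref{eq:comparison} so that $C_\tau \delta \le \frac 14 \tau^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flux} for $0<\sigma<1$]
For $k \ge 0$ put $R_k = \tau^k$ and
\[
a_k = R_k^{-\sigma} \|E(\cdot,R_k)\|_{L^r(\B_{2+R_k})}, \qquad g_k = R_k^{-\sigma} \|o_{\B(\cdot,R_k)}(G)\|_{L^r(\B_3)} .
\]
Since $r>2$, Jensen's inequality gives
\[
g_k^r \le C R_k^{-n-2} \iint_{\{y,z \in \B_4 \,:\, |y-z|<2R_k\}} |G(y)-G(z)|^r \, dy \, dz ,
\]
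and so $\|(g_k)\|_{\ell^r} \le C[G]_{W^{\sigma,r}(\B_4)}$. Now take the $L^r$ norm over $x \in \B_{2+R_k}$ in Lemma \ref{lem:decay} with $R = R_k$. As $R_{k+1} + \frac 14 R_k \le R_k$, Fubini's theorem yields $a_{k+1} \le \frac 12 a_k + Cg_k$. Also $a_0 \le C\|\nabla u\|_{L^p(\B_4)}^{p-1}$. Consequently
\[
\|(a_k)\|_{\ell^r} \le C \big( \|\nabla u\|_{L^p(\B_4)}^{p-1} + [G]_{W^{\sigma,r}(\B_4)} \big).
\]

Let $|h| \le R_{k+1}$, so that $\B(x+h,R_{k+1}) \subseteq \B(x,R_k)$. Telescoping the means of $A$ and using \eqref{eq:osc}, we get for a.e. $x \in \B_1$
\begin{align*}
|A(x)| &\le C\|A\|_{L^1(\B_2)} + C\sum_{j \ge 0} E(x,R_j), \\
|\delta_h A(x)| &\le C \sum_{j \ge k} \big( E(x,R_j) + E(x+h,R_j) \big).
\end{align*}
The first line bounds $\|A\|_{L^r(\B_1)}$. The second gives
\[
R_k^{-\sigma} \sup_{|h| \le R_{k+1}} \|\delta_h A\|_{L^r(\B_1)} \le C \sum_{j \ge k} \tau^{(j-k)\sigma} a_j .
\]
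The right-hand side has $\ell^r$ norm at most $C\|(a_k)\|_{\ell^r}$. Summing over the annuli $R_{k+2} < |h| \le R_{k+1}$ gives the required bound for $A$ in $W^{\sigma,r}(\B_1)$.

Finally, $|\delta_h \nabla u|^{2/\theta} \le C|\delta_h A|^{2/\sigma}$ by the H\"older continuity of $\beta_{1/(p-1)}$. Both seminorms have the kernel $|x-y|^{-n-2}$, so the bound for $\nabla u$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}]
If $\theta = \frac{2}{p-1} < 1$, then $p>3$. Since $W^{1,p'}(\B_5) \subset BV(\B_5)$, Theorem \ref{th:endpoint} applies. Otherwise $\sigma = (p-1)\theta \in (0,2)$, and the last condition in \eqref{eq:range} can be written as
\[
1 - \frac{n}{p'} \ge \sigma - 1 - \frac{n}{r}, \qquad r = \frac{2}{\sigma} .
\]
Then $W^{1,p'}(\B_5) \hookrightarrow W^{\sigma-1,r}(\B_5)$. For $r \le p'$ this holds simply because $\sigma-1<1$, and for $r>p'$ it is the Sobolev embedding \cite[2.7.1]{Tri}. Theorem \ref{th:flux} gives the estimate in $W^{\theta,2/\theta}$, and hence in $\cN^{\theta,2/\theta}$. The counterexamples are given in the next section.
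\end{proof}

\section{Sharpness of the estimates}
\label{sec:sharp}

All examples are scalar and defined in $\B_1$; for $N>1$ one adds zero components.

\subsection*{The upper end}
Let $f = f(x_1) \ge 0$ be integrable, $a(x_1) = \int_0^{x_1} f$ and $u(x) = \int_0^{x_1} \beta_{1/(p-1)}(a)$. Then $u$ solves \eqref{eq:system} with $A = a e_1$. Since $a$ changes sign at $0$, the slab $-t<x_1<0$ alone gives
\begin{equation}
\label{eq:lower}
\int_{\B_{1/2}} |\delta_{te_1} \nabla u|^q \ge c \int_0^t a^{\frac{q}{p-1}} \qquad \text{for small } t>0 .
\end{equation}

For $f \equiv 1$ this is the example $u = \frac{1}{p'}|x_1|^{p'}$ discussed in \cite{Mis}, and the right-hand side equals $ct^{1+q/(p-1)}$. Taking $q = 2/\theta$ excludes every $\theta > \frac{2}{p-1}$. Taking $q = p-1$ shows that $\nabla u \notin W_\loc^{\frac{2}{p-1},p-1}$ for $p>3$, because $h_1^2|h|^{-n-2}$ is not integrable near $0$. For $p=3$ we have $|\nabla u| = |x_1|^{1/2}$, and the region $x_1>t$ gives $\int_{\B_{1/2}} |\delta_{te_1}\nabla u|^2 \ge ct^2\log(1/t)$. Thus $\theta=1$ is excluded, and the logarithm in Theorem \ref{th:endpoint} is needed.

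Next take $f = \log\log(e/|x_1|)$. Its second differences satisfy $\|\delta_h\delta_h f\|_{L^1} \le C|h|/\log(1/|h|)$ locally, so $f \in B^1_{1,\kappa}$ locally for every $\kappa>1$. However, $t^{-2}\int_0^t a \to \infty$ as $t \to 0$. By \eqref{eq:lower}, $\nabla u \notin \cN_\loc^{\frac{2}{p-1},p-1}$.

\subsection*{The lower end}
Suppose that the last condition in \eqref{eq:range} fails. Then we can choose $b$ with
\[
\frac{(n-2)(p-1)\theta}{2} < b < \frac{n}{p'} - 2 .
\]
The function $u(x) = \int_1^{|x|} t^{-b/(p-1)} \, dt$ lies in $W^{1,p}(\B_1)$. Its flux is $A = |x|^{-b-1}x$, so $f = (n-1-b)|x|^{-b-1} \in W^{1,p'}(\B_1)$. By homogeneity,
\[
\int_{\B_{|h|}} |\delta_h \nabla u|^{2/\theta} \ge c |h|^{n - \frac{2b}{(p-1)\theta}} .
\]
The exponent is smaller than $2$, so $\nabla u \notin \cN_\loc^{\theta,2/\theta}$. This completes the proof of Theorem \ref{th:range}.

\subsection*{Other integrability exponents}
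For $p>3$ and $q \ge p-1$, the gradient of $|x_1|^{p'}$ has exactly $\frac{1}{p-1}+\frac 1q$ derivatives in $L^q$. In the plane, Theorem \ref{th:endpoint} shows that this example is extremal for all such $q$ at once.

\begin{wn}
Let $n=2$, $N=1$, $p>3$, and let $u \in W^{1,p}(\Omega)$ solve \eqref{eq:system} with $f \in BV(\Omega) \cap L^\infty(\Omega)$. Then $\nabla u \in \cN_\loc^{\frac{1}{p-1}+\frac 1q,\,q}(\Omega)$ for all $p-1 \le q \le \infty$.
\end{wn}

\begin{proof}
By \cite{ATU}, planar solutions with bounded $f$ satisfy $|\delta_h \nabla u| \le C|h|^{1/(p-1)}$ locally. Combine this with Theorem \ref{th:endpoint} and the inequality $\int |\delta_h \nabla u|^q \le \|\delta_h \nabla u\|_{L^\infty}^{q-p+1} \int |\delta_h \nabla u|^{p-1}$.
\end{proof}

The same argument works in any dimension once $\nabla u \in C_\loc^{0,1/(p-1)}$ is known. For $N=1$ this is the $C^{p'}$ regularity conjecture, which we do not settle; a proof for large $p$ is given in the recent preprint \cite{MWZ}.

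\begin{thebibliography}{99}

\bibitem{AGP} {\sc Ambrosio, P., Grimaldi, A.~G., and Passarelli di Napoli, A.} On the second-order regularity of solutions to widely singular or degenerate elliptic equations. arXiv:2401.13116.

\bibitem{ATU} {\sc Ara\'ujo, D.~J., Teixeira, E.~V., and Urbano, J.~M.} A proof of the $C^{p'}$-regularity conjecture in the plane. {\em Adv. Math. 316} (2017), 541--553.

\bibitem{BDW} {\sc Balci, A.~Kh., Diening, L., and Weimar, M.} Higher order Calder\'on-Zygmund estimates for the $p$-Laplace equation. {\em J. Differential Equations 268} (2020), 590--635.

\bibitem{BSV} {\sc Baratta, D., Sciunzi, B., and Vuono, D.} Third order estimates and the regularity of the stress field for solutions to $p$-Laplace equations. arXiv:2402.17566.

\bibitem{BS} {\sc Brasco, L., and Santambrogio, F.} A sharp estimate \`a la Calder\'on-Zygmund for the $p$-Laplacian. {\em Commun. Contemp. Math. 20} (2018), 1750030.

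\bibitem{Cel} {\sc Cellina, A.} The regularity of solutions to some variational problems, including the $p$-Laplace equation for $2 \le p < 3$. {\em ESAIM: COCV 23} (2017), 1543--1553.

\bibitem{CM} {\sc Cianchi, A., and Maz'ya, V.~G.} Optimal second-order regularity for the $p$-Laplace system. {\em J. Math. Pures Appl. 132} (2019), 41--78.

\bibitem{DKM} {\sc De Filippis, C., Kuusi, T., and Mingione, G.} Nonlinear Calder\'on-Zygmund theorems. arXiv:2612.00590.

\bibitem{DKS} {\sc Diening, L., Kaplick\'y, P., and Schwarzacher, S.} BMO estimates for the $p$-Laplacian. {\em Nonlinear Anal. 75} (2012), 637--650.

\bibitem{DSV} {\sc Diening, L., Stroffolini, B., and Verde, A.} Everywhere regularity of functionals with $\varphi$-growth. {\em Manuscripta Math. 129} (2009), 449--481.

\bibitem{DPZZ} {\sc Dong, H., Peng, F., Zhang, Y.~R.-Y., and Zhou, Y.} Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality. {\em Adv. Math. 370} (2020), 107212.

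\bibitem{GM} {\sc Giaquinta, M., and Modica, G.} Remarks on the regularity of the minimizers of certain degenerate functionals. {\em Manuscripta Math. 57} (1986), 55--99.

\bibitem{Kim} {\sc Kim, S.} An effective improvement of weighted second-order regularity for scalar $p$-Laplace equations. arXiv:2611.38914.

\bibitem{KM} {\sc Kuusi, T., and Mingione, G.} A nonlinear Stein theorem. {\em Calc. Var. Partial Differential Equations 51} (2014), 45--86.

\bibitem{MWZ} {\sc Ma, D., Wang, P., and Zhu, H.} The $C^{p'}$-regularity conjecture at large exponents. arXiv:2612.05326.

\bibitem{Min} {\sc Mingione, G.} The singular set of solutions to non-differentiable elliptic systems. {\em Arch. Ration. Mech. Anal. 166} (2003), 287--301.

\bibitem{Mir} {\sc Mironescu, P.} Superposition with subunitary powers in Sobolev spaces. {\em C. R. Math. 353} (2015), 483--487.

\bibitem{Mis} {\sc Mi\'skiewicz, M.} Fractional differentiability for solutions of the inhomogenous $p$-Laplace system. arXiv:1708.00900.

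\bibitem{Sar} {\sc Sarsa, S.} Note on an elementary inequality and its application to the regularity of $p$-harmonic functions. {\em Ann. Fenn. Math. 47} (2022), 139--153.

\bibitem{Thr} {\em Sharp source thresholds and higher-order Sobolev regularity for degenerate elliptic equations}. Preprint, arXiv:2612.09698.

\bibitem{SZ} {\sc Sternberg, P., and Zumbrun, K.} A Poincar\'e inequality with applications to volume-constrained area-minimizing surfaces. {\em J. Reine Angew. Math. 503} (1998), 63--85.

\bibitem{Tol} {\sc Tolksdorf, P.} Everywhere-regularity for some quasilinear systems with a lack of ellipticity. {\em Ann. Mat. Pura Appl. (4) 134} (1983), 241--266.

\bibitem{Tri} {\sc Triebel, H.} {\em Theory of function spaces}. Birkh\"auser, Basel, 1983.

\bibitem{Uhl} {\sc Uhlenbeck, K.} Regularity for a class of non-linear elliptic systems. {\em Acta Math. 138} (1977), 219--240.

\end{thebibliography}

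\end{document}
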